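\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\w}{\omega}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\sAE}{\sigma\mathrm{AE}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[On the characterization of scatteredly continuous maps]{On the Banakh--Bokalo characterization of scatteredly continuous maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{54C08}
\keywords{Scatteredly continuous map, piecewise continuous map, $G_\delta$-measurable map, Preiss-Simon space, Fr\'echet-Urysohn space}

\begin{abstract}
A map is {\em scatteredly continuous} if each of its restrictions to a non-empty subspace is continuous at some point. Banakh and Bokalo proved that, for maps from a perfectly paracompact hereditarily Baire Preiss-Simon space to a regular space, this property coincides with weak discontinuity, piecewise continuity and (weak) $G_\delta$-measurability, and, for suitable ranges, with being of the stable first Baire class. We give a short self-contained proof of their theorem. Its difficult implication is reduced to an elementary density lemma and the choice of one sequence of points. The method also allows the Preiss-Simon property to be weakened to the Fr\'echet-Urysohn property.
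\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the characterization of scatteredly continuous maps found by T.~Banakh and B.~Bokalo \cite{BB}. We begin with the properties it compares. A map $f:X\to Y$ is called
\begin{itemize}
\item {\em scatteredly continuous} if $f|A$ is continuous at some point whenever $A\subset X$ is not empty;
\item {\em weakly discontinuous} if, for all $A\subset X$, the discontinuity points of $f|A$ form a nowhere dense subset of $A$;
\item {\em piecewise continuous} if $f$ is continuous on each member of some countable closed cover of $X$;
\item {\em $G_\delta$-measurable} if open subsets of $Y$ have $G_\delta$ preimages;
\item {\em of the stable first Baire class} if there are continuous maps $f_n:X\to Y$ such that, for each $x\in X$, the equality $f_n(x)=f(x)$ holds for all large $n$.
\end{itemize}
For real functions on a complete metric space these five properties coincide, in analogy with Baire's theorem on functions of the first class; see \cite{BB} for the history. The following result \cite[Theorem 8.1]{BB} frees this fact from metrizability. The remaining terms are explained in Subsection~\ref{term}.

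\begin{thm}[Banakh, Bokalo]\label{main}
Let $X$ be a perfectly paracompact hereditarily Baire space, $Y$ a regular space, and $f:X\to Y$ a map. Consider the conditions:
\begin{enumerate}
\item $f$ is scatteredly continuous;
\item $f$ is weakly discontinuous;
\item $f$ is piecewise continuous;
\item $f$ is $G_\delta$-measurable;
\item $f$ is weakly $G_\delta$-measurable;
\item $f$ is of the stable first Baire class.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Leftrightarrow(3)$. These three conditions are equivalent to $(4)$ and $(5)$ when $X$ is Preiss-Simon, and to $(6)$ when $Y$ is path-connected and $Y\in\sAE(X)$.
\end{thm}

The difficulty lies in the implication $(5)\Rightarrow(1)$. Its proof in \cite[\S7]{BB} passes to a countable subspace, establishes seven auxiliary statements with repeated use of the Baire Theorem, and builds four families indexed by the tree $\w^{<\w}$. The same scheme is applied to resolvable maps in \cite{BB2}. A second approach comes from the proof of the Jayne--Rogers theorem by M.~Ka\v cena, L.~Motto Ros and B.~Semmes \cite{KMS}, and was developed by S.~Medvedev \cite{M1}, \cite{M2}. It builds a Cantor scheme governed by the $\sigma$-ideal of sets on which $f$ is piecewise continuous. Those papers treat first countable domains and assume that preimages of open sets are of type $F_\sigma$, so they do not cover Theorem~\ref{main}.

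Our proof of $(5)\Rightarrow(1)$, given in Section~\ref{s5}, needs no reduction to countable subspaces, no tree and no $\sigma$-ideal. The Baire property is used once, to exclude two disjoint dense $G_\delta$-sets. We then choose a sequence of points at which $f$ is not almost continuous. At each step only finitely many values of $f$ are forbidden, and they can be avoided for a simple reason: the points of this kind in a given fiber lie on the boundary of an open set.

Three ideas are borrowed. The use of these points and their density come from \cite[Lemma 7.2]{BB}. The bound on the number of forbidden values adapts \cite[Lemma 4]{KMS}. The final splitting of a sequence into even and odd terms appears in \cite{BB2}.

Sections~\ref{s2}--\ref{s4} contain streamlined versions of the known arguments for the easier implications, and Theorem~\ref{main} is assembled in Section~\ref{s6}. Section~\ref{s7}, which is not needed for that proof, extends the theorem to Fr\'echet-Urysohn spaces.

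\subsection{Terminology and notations}\label{term}
As in \cite{En}, regular, normal and paracompact spaces are Hausdorff. Neighborhoods are open, $\w=\{0,1,2,\dots\}$, and ``$f$ is continuous on $A$'' means that $f|A$ is continuous. Besides the Tietze--Urysohn Theorem, we use two textbook facts: a paracompact space is normal, and each of its open covers has a locally finite closed refinement \cite[5.1.5, 5.1.11]{En}.

A space $X$ is {\em perfectly paracompact} if it is paracompact and its open sets are of type $F_\sigma$. It is {\em hereditarily Baire} if all its closed subspaces are Baire. It is {\em Preiss-Simon} if, whenever $A\subset X$ and $x\in\overline A$, there are non-empty relatively open sets $U_n\subset A$, $n\in\w$, that {\em converge} to $x$, that is, each neighborhood of $x$ contains $U_n$ for all large $n$. The last property passes to subspaces.

A base $\B$ of $Y$ is {\em countably additive} if it is closed under countable unions. It is {\em regular} if for every neighborhood $O$ of any $y\in Y$ there are $V,W\in\B$ with $y\in V\subset Y\setminus W\subset O$. A map $f:X\to Y$ is {\em weakly $G_\delta$-measurable} if $Y$ has a regular countably additive base whose members have $G_\delta$ preimages.

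Finally, $Y\in\sAE(X)$ means that $Y$ is covered by closed $G_\delta$-sets $Y_k$, $k\in\w$, such that each continuous map from a closed subset of $X$ into some $Y_k$ extends to a continuous map $X\to Y$.

\section{Scattered continuity and weak discontinuity}\label{s2}

It is immediate from the definition that $f:X\to Y$ is weakly discontinuous if and only if every non-empty $A\subset X$ has a non-empty relatively open subset on which $f$ is continuous. The next fact is due to Arkhangel'skii, Bokalo and Malanyuk; see \cite[Theorem 4.4]{BB} for references.

\begin{prop}\label{p2}
If $Y$ is regular, then scattered continuity and weak discontinuity of a map $f:X\to Y$ are equivalent.
\end{prop}

\begin{proof}
Clearly, weakly discontinuous maps are scatteredly continuous. Suppose that $f$ is scatteredly continuous but not weakly discontinuous. Then there is a non-empty $A\subset X$ in which the set $D$ of discontinuity points of $f|A$ is dense. Let $x\in D$ be a continuity point of $f|D$. Given a neighborhood $O$ of $f(x)$, choose a neighborhood $U$ of $x$ in $A$ with $f(U\cap D)\subset O$. Each point of $U\setminus D$ is a continuity point of $f|A$ and lies in the closure of $U\cap D$, so $f(U)\subset\overline O$. As $Y$ is regular, $f|A$ is continuous at $x$, contrary to $x\in D$.
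\end{proof}

\section{Weak discontinuity and piecewise continuity}\label{s3}

The two results of this section go back to Vinokurov in the metrizable case; see \cite[\S5]{BB}. For the second one we use a standard localization argument, as in \cite[Lemma 1]{M2}, instead of transfinite induction.

\begin{prop}\label{p3a}
If $X$ is hereditarily Baire, then every piecewise continuous map $f:X\to Y$ is weakly discontinuous.
\end{prop}

\begin{proof}
Let $A\subset X$ be non-empty. The Baire space $\overline A$ is covered by countably many closed sets on which $f$ is continuous, so one of them contains a non-empty open subset $U$ of $\overline A$. Then $f$ is continuous on the non-empty open subset $U\cap A$ of $A$.
\end{proof}

\begin{prop}\label{p3b}
If $X$ is perfectly paracompact, then every weakly discontinuous map $f:X\to Y$ is piecewise continuous.
\end{prop}

\begin{proof}
Call a subset of $X$ {\em small} if it is covered by countably many closed sets on which $f$ is continuous. Subsets and countable unions of small sets are small. So is the union of a locally finite family $\F$ of small closed sets. Indeed, write each $F\in\F$ as $\bigcup_{n\in\w}C_{F,n}$, where $C_{F,n}$ is closed and $f$ is continuous on it. By local finiteness, each set $\bigcup_{F\in\F}C_{F,n}$ is closed and $f$ is continuous on it.

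Let $G$ be the union of all small open sets. A closed subset of $X$ contained in $G$ is paracompact, hence is a locally finite union of small closed sets, and hence is small. Being of type $F_\sigma$, the set $G$ is small too.

Suppose that $G\ne X$. Weak discontinuity gives an open set $U$ such that $U\setminus G$ is non-empty and $f$ is continuous on it. The set $U\setminus G$ is of type $F_\sigma$ and therefore small. Then $U$ is small, so $U\subset G$, a contradiction. Thus $X=G$ is small.
\end{proof}

\section{Piecewise continuity and the stable first Baire class}\label{s4}

Here we follow \cite[\S6]{BB}, omitting the auxiliary space constructed there.

\begin{prop}\label{p4}
Let $X$ be normal and let $Y\in\sAE(X)$ be Hausdorff and path-connected. A map $f:X\to Y$ is of the stable first Baire class if and only if it is piecewise continuous.
\end{prop}

\begin{proof}
If continuous maps $f_n$ witness that $f$ is of the stable first Baire class, then the closed sets $\{x:f_m(x)=f_n(x)\text{ for all }m\ge n\}$ cover $X$, and $f=f_n$ on the $n$-th of them.

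Conversely, let $X$ be an increasing union of closed sets $X_n$ on which $f$ is continuous. Take sets $Y_k$ as in the definition of $\sAE(X)$; we may assume them non-empty. Pick $y_k\in Y_k$ and a continuous map $\gamma:\IR\to Y$ with $\gamma(t)=y_k$ whenever $k\in\w$ and $|t-k|\le\frac13$. Write the $F_\sigma$-set $Y_k\setminus\bigcup_{i<k}Y_i$ as an increasing union of closed sets $Y_{k,n}$, $n\in\w$.

Fix $n$. The sets $C_k=X_n\cap f^{-1}(Y_{k,n})$, $k\le n$, are closed and pairwise disjoint, so some continuous $h:X\to\IR$ equals $k$ on each $C_k$. Put $U_k=\{x:|h(x)-k|<\frac13\}$. The map equal to $f$ on $C_k$ and to $y_k$ on $X\setminus U_k$ is continuous and takes values in $Y_k$, so it has a continuous extension $g_k:X\to Y$. Define
$$f_n=g_k\ \text{ on }\overline{U_k}\ \ (k\le n),\qquad f_n=\gamma\circ h\ \text{ on }X\setminus\bigcup_{k\le n}U_k.$$
The sets $\overline{U_k}$ are disjoint and both formulas give $y_k$ on $\overline{U_k}\setminus U_k$, so $f_n$ is continuous. It agrees with $f$ on $\bigcup_{k\le n}X_n\cap f^{-1}(Y_{k,n})$, and each point of $X$ lies in this set for all large $n$.
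\end{proof}

\section{Scattered continuity and $G_\delta$-measurability}\label{s5}

We first isolate the only consequence of measurability that will be needed.

\begin{dfn}
Let $\B$ be a base of $Y$. A map $f:X\to Y$ is {\em $\B$-separating} if there are no disjoint $V,W\in\B$ and non-empty $A\subset X$ such that $A\cap f^{-1}(V)$ and $A\cap f^{-1}(W)$ are both dense in $A$.
\end{dfn}

Restrictions of a $\B$-separating map are $\B$-separating.

\begin{lem}\label{baire}
If $X$ is hereditarily Baire and the members of $\B$ have $G_\delta$ preimages under $f:X\to Y$, then $f$ is $\B$-separating.
\end{lem}

\begin{proof}
Otherwise the non-empty Baire space $\overline A$ would contain the disjoint dense $G_\delta$-sets $\overline A\cap f^{-1}(V)$ and $\overline A\cap f^{-1}(W)$.
\end{proof}

Given $f:X\to Y$ and $S\subset Y$, consider the open set
$$E(S)=X\setminus\overline{f^{-1}(S)}.$$
It grows as $S$ shrinks, and $E(S\cup T)=E(S)\cap E(T)$. We call $x\in X$ a {\em jump point} if $x\in\overline{E(O)}$ for some (and then for every smaller) neighborhood $O$ of $f(x)$. In the language of \cite{BB}, these are the points where $f$ is not almost continuous.

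\begin{lem}\label{jump}
Let $\B$ be a base of a regular space $Y$, and let $f:X\to Y$ be a $\B$-separating map without continuity points.
\begin{enumerate}
\item If $V,W\in\B$ are disjoint, then $E(V)\cup E(W)$ is dense in $X$.
\item For every finite $F\subset Y$, the jump points $x$ with $f(x)\notin F$ are dense in $X$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Otherwise $f^{-1}(V)$ and $f^{-1}(W)$ would both be dense in some non-empty open set.
\smallskip

2. Let $G$ be a neighborhood of a point $x\in X$. Since $f$ is discontinuous at $x$ and $Y$ is regular, $f(x)$ has a neighborhood $V\in\B$ such that no neighborhood of $x$ is mapped into $\overline V$. If $x$ is not a jump point, then $G\setminus\overline{E(V)}$ is a neighborhood of $x$, so it contains a point $x'$ with $f(x')\notin\overline V$. Take a neighborhood $W\in\B$ of $f(x')$ disjoint from $V$. By item 1, $x'\in\overline{E(W)}$, so $x'$ is a jump point. Thus the jump points are dense.

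The jump points with a given value $y$ belong to the nowhere dense set $\overline{E(\{y\})}\setminus E(\{y\})$. Removing finitely many such sets preserves density.
\end{proof}

We can now prove the central result of the paper.

\begin{thm}\label{key}
Let $X$ be a Preiss-Simon space and $\B$ a countably additive base of a regular space $Y$. Then every $\B$-separating map $f:X\to Y$ is scatteredly continuous.
\end{thm}

\begin{proof}
Suppose not. Passing to a subspace, we may assume that $X\ne\emptyset$ and $f$ has no continuity point. Fix numbers $p(k)<k$, $k\ge1$, such that each $j\in\w$ equals $p(k)$ for infinitely many even and infinitely many odd $k$.

For $k\in\w$ we choose a point $x_k$, a neighborhood $O_k$ of $f(x_k)$, and non-empty open sets $U_{k,n}\subset X$, $n\in\w$, converging to $x_k$. Writing $G_k=E(\bigcup_{j<k}O_j)$, we require:
\begin{itemize}
\item[(a)] if $k\ge1$, then $x_k\in G_k\cap U_{p(k),n}$ for some $n\ge k$;
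\item[(b)] for each $j\le k$, the set $G_{k+1}$ meets $U_{j,n}$ for infinitely many $n$.
\end{itemize}

Assume that the steps preceding $k$ are done. For $j<k$, call $y\in Y$ {\em $j$-forbidden} if, for every neighborhood $O$ of $y$, the set $G_k\cap E(O)$ meets $U_{j,n}$ for only finitely many $n$. At most one point is $j$-forbidden. Indeed, two distinct points have disjoint neighborhoods $V,W\in\B$. By Lemma~\ref{jump}(1), the set $G_k\cap(E(V)\cup E(W))$ is dense in $G_k$, so, like $G_k$, it meets $U_{j,n}$ for infinitely many $n$.

By (b) at the previous step and Lemma~\ref{jump}(2), there is a jump point $x_k$ that satisfies (a) and whose value is not $j$-forbidden for any $j<k$. (For $k=0$ take any jump point; here $G_0=X$.) If the neighborhood $O_k$ of $f(x_k)$ is small enough, then $G_{k+1}=G_k\cap E(O_k)$ satisfies (b) for all $j<k$, and $x_k\in\overline{E(O_k)}$. Since $G_k$ is a neighborhood of $x_k$, we get $x_k\in\overline{G_{k+1}}$. The Preiss-Simon property provides non-empty open sets $U_{k,n}\subset G_{k+1}$ converging to $x_k$. This gives (b) for $j=k$ and completes the step.

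By (a), the sequence $(x_k)$ has the following property:
\begin{equation}\tag{$*$}
f(x_k)\notin O_j\ \text{ for }j<k,\qquad\text{and}\qquad x_k\to x_j\ \text{ as }k\to\infty\text{ in }p^{-1}(j).
\end{equation}
The first part and the regularity of $Y$ let us choose, one after another, neighborhoods $V_k\in\B$ of $f(x_k)$ with $\overline{V_k}\subset O_k\setminus\bigcup_{j<k}\overline{V_j}$. The sets $V=\bigcup_kV_{2k}$ and $W=\bigcup_kV_{2k+1}$ are disjoint and belong to $\B$. By the second part of $(*)$, the even terms and the odd terms are both dense in $A=\{x_k:k\in\w\}$. They lie in $f^{-1}(V)$ and $f^{-1}(W)$, respectively, so $f$ is not $\B$-separating, a contradiction.
\end{proof}

\begin{rem}
A resolvable set that is dense in a closed set has nowhere dense complement there. Hence $f$ is $\B$-separating whenever the members of $\B$ have resolvable preimages, and Theorem~\ref{key} with Proposition~\ref{p2} also gives the difficult implication of \cite[Theorem 1.2]{BB2}.
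\end{rem}

\section{Proving the characterization}\label{s6}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{p2} gives $(1)\Leftrightarrow(2)$, and Propositions~\ref{p3a} and \ref{p3b} give $(2)\Leftrightarrow(3)$.

If $f$ is continuous on closed sets $X_n$ covering $X$, then the preimage of a closed set $F\subset Y$ is the $F_\sigma$-set $\bigcup_n(f|X_n)^{-1}(F)$. So $(3)\Rightarrow(4)$. The topology of the regular space $Y$ is itself a regular countably additive base, so $(4)\Rightarrow(5)$. For a Preiss-Simon space $X$, Lemma~\ref{baire} and Theorem~\ref{key} give $(5)\Rightarrow(1)$.

Finally, $X$ is normal, so for a path-connected $Y\in\sAE(X)$ Proposition~\ref{p4} gives $(3)\Leftrightarrow(6)$.
\end{proof}

\section{Maps on Fr\'echet-Urysohn spaces}\label{s7}

Recall that $X$ is {\em Fr\'echet-Urysohn} if each point in the closure of a set $A\subset X$ is the limit of a sequence in $A$. Every Preiss-Simon space has this property. With a little more work, the open sets $U_{k,n}$ above can be replaced by points. The first step is a diagonal argument of the kind used in \cite{BD}.

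\begin{lem}\label{seq}
Under the assumptions of Lemma~\ref{jump}, let $X$ be Hausdorff and Fr\'echet-Urysohn. If $G\subset X$ is open and $x\in\overline G\setminus G$, then $x$ is the limit of a sequence of jump points in $G$ with pairwise distinct values.
\end{lem}

\begin{proof}
Take points $z_n\in G$ converging to $x$. Using Lemma~\ref{jump}(2), choose for each $n$ in turn a row $(z_{n,i})_{i\in\w}$ of jump points in $G$ that converges to $z_n$ and has no value in the finite set $\{f(z_{m,i}):m,i<n\}$. Then each value occurs in only finitely many rows. Some sequence of points $z_{n,i}$ converges to $x$. It has only finitely many terms in each row, because a row together with its limit is a closed set missing $x$. So $f$ takes each value finitely often along this sequence, and a subsequence is as required.
\end{proof}

\begin{thm}
Theorem~\ref{key} holds for every Hausdorff Fr\'echet-Urysohn space $X$. Consequently, in Theorem~\ref{main} the Preiss-Simon property can be replaced by the Fr\'echet-Urysohn property.
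\end{thm}

\begin{proof}
As before, assume that $X\ne\emptyset$ and $f$ has no continuity point. It suffices to find points $x_k$ and neighborhoods $O_k$ of $f(x_k)$ satisfying $(*)$, with the same $p$.

Say that $a\in X$ {\em avoids} $S\subset Y$ if $f(a)\notin S$ and $a\in\overline{E(S\cup O)}$ for some neighborhood $O$ of $f(a)$. In this case $a$ also avoids all subsets of $S$. Every jump point in $E(S)$ avoids $S$. If $a$ avoids $S$ and $V_1,V_2,V_3\in\B$ are pairwise disjoint, then $a$ avoids some $S\cup V_i$. Indeed, two of the sets, say $V_1$ and $V_2$, miss $f(a)$, and $E(S\cup O)\cap(E(V_1)\cup E(V_2))$ is dense in $E(S\cup O)$ by Lemma~\ref{jump}(1).

We choose $x_k$, $O_k$ and a sequence $(a_{k,n})_{n\in\w}$ converging to $x_k$ and having pairwise distinct values. Writing $S_k=\bigcup_{j<k}O_j$, we require:
\begin{itemize}
\item[(a$'$)] $x_k$ avoids $S_k$, and if $k\ge1$, then $x_k=a_{p(k),n}$ for some $n\ge k$;
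\item[(b$'$)] for each $j\le k$, infinitely many of the points $a_{j,n}$ avoid $S_{k+1}$.
\end{itemize}
At step $k$, for $j<k$, call $y$ {\em $j$-forbidden} if for every neighborhood $O$ of $y$ only finitely many $a_{j,n}$ avoid $S_k\cup O$. By the preceding paragraph, at most two points are $j$-forbidden. The points $a_{p(k),n}$ have distinct values, so some $x_k$ satisfies (a$'$) and has a value that is not forbidden. (For $k=0$ take any jump point.) For a small enough neighborhood $O_k$ of $f(x_k)$, condition (b$'$) holds for $j<k$, and $x_k\in\overline{E(S_{k+1})}\setminus E(S_{k+1})$. Lemma~\ref{seq} supplies the jump points $a_{k,n}\in E(S_{k+1})$, which gives (b$'$) for $j=k$. Now (a$'$) implies $(*)$.

The second assertion follows because paracompact spaces are Hausdorff, and the Preiss-Simon property entered Section~\ref{s6} only through Theorem~\ref{key}.
\end{proof}

\end{document}
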